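# Approximating Hypertree Width on Semi-Ladder-Free Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Generalized Hypertree Width problem, the input is a hypergraph $H$ and an integer $k$, and the task is to find a tree decomposition in which every bag is covered by $k$ hyperedges. In general this problem admits no fixed-parameter approximation unless $\mathsf{FPT}=\mathsf{W}[1]$. Lanzinger and Razgon [STACS 2024] gave an FPT algorithm for the parameter $k+\eta$, where $\eta$ is the largest intersection of two hyperedges, that returns a decomposition of width $O(k^2(k+\eta))$. They asked whether sub-cubic width can be achieved. Korchemna et al. [FOCS 2024] answered this for small $\eta$, with a bound that is still more than quadratic in $k$.

We achieve width $3k+1$, independently of $\eta$ and under a much weaker assumption. Our algorithm runs in time $f(k,\ell)\cdot\|H\|^{O(1)}$, where $\ell$ is the semi-ladder index of $H$. This parameter is bounded whenever the rank, the degree, the intersection size, the multi-intersection size or the incidence degeneracy is bounded. The output is a hypertree decomposition, so we approximate hypertree width as well. With the same parameters we obtain a $(3+\varepsilon)$-approximation of fractional hypertree width.

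## 1 Introduction

Conjunctive queries and constraint satisfaction problems can be solved efficiently when their hypergraph has a tree decomposition whose bags are covered by few hyperedges. The least possible number of hyperedges per bag is the *generalized hypertree width* $\mathrm{ghw}$. An additional technical condition gives the *hypertree width* $\mathrm{hw}$ [7], and fractional covers give the *fractional hypertree width* $\mathrm{fhw}$ [8]. To use these measures one first has to find a decomposition, and this is difficult. Deciding $\mathrm{ghw}\le 2$ or $\mathrm{fhw}\le 2$ is $\mathsf{NP}$-hard [6]. A hypertree decomposition of width $3k+1$ exists whenever $\mathrm{ghw}\le k$ [1], and it can be found in time $\|H\|^{O(k)}$ [7]. However, no approximation of $\mathrm{ghw}$ or $\mathrm{hw}$ is fixed-parameter tractable in $k$ unless $\mathsf{FPT}=\mathsf{W}[1]$ [5, 10].

This has led to the study of restricted inputs. In a *$(c,d)$-hypergraph*, any $c$ distinct hyperedges have at most $d$ vertices in common. Hypergraphs from applications often have small $c$ and $d$ [4], and Gottlob et al. [6] showed that $\mathrm{ghw}\le k$ can be decided in polynomial time for fixed $k,c,d$. FPT algorithms are known only for narrower classes. Razgon [16] gave a constant-factor approximation for bounded rank. Lanzinger, Razgon and Unterberger [13] gave an exact algorithm when both rank and degree are bounded. For unbounded rank, Lanzinger and Razgon [12] treated $(2,\eta)$-hypergraphs. In time $f(k,\eta)\cdot\|H\|^{O(1)}$ they either find a decomposition of width $O(k^2(k+\eta))$ or conclude that $\mathrm{ghw}>k$. They left open whether sub-cubic width is possible in such a running time.

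A related line of work uses linear programming. Improving on Marx [14], Korchemna et al. [11] compute in polynomial time a decomposition of fractional width $O(k\log k\cdot\min\{\log n,\mu,k\eta\})$, where $\mu$ is the degeneracy of the incidence graph. For $\mathrm{ghw}$ this yields width $O(k^2\eta\log k\,(\log k+\log\eta))$, which answers the question of Lanzinger and Razgon when $\eta$ is much smaller than $k$.

In this work, we answer the question for all $\eta$, with a linear bound. Our parameter is the *semi-ladder index* $\ell$ of Fabiański et al. [3], which governs the tractability of many covering problems [3, 9, 18].

**Theorem 1.** *There is an algorithm that, given a hypergraph $H$ and an integer $k\ge1$, either returns a hypertree decomposition of width at most $3k+1$ or correctly concludes that $\mathrm{ghw}(H)>k$. It runs in time $f(k,\ell)\cdot\|H\|^{O(1)}$, where $f$ is computable and $\ell$ is the semi-ladder index of $H$.*

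**Theorem 2.** *There is an algorithm that, given a hypergraph $H$, an upper bound $\ell$ on its semi-ladder index, and rationals $k\ge1$ and $0<\varepsilon\le1$, either returns a tree decomposition of fractional width at most $(3+\varepsilon)k$ or correctly concludes that $\mathrm{fhw}(H)>k$. It runs in time $f(k,\ell,\varepsilon)\cdot\|H\|^{O(1)}$ for a computable function $f$.*

Both theorems remain true when $\ell$ is replaced by any of the following parameters.

1. The intersection size $\eta$, since $\ell\le\eta+2$. This is the setting of Lanzinger and Razgon.
2. The sum $c+d$ for $(c,d)$-hypergraphs, since $\ell\le c+d$. For $c\ge3$ we know of no published FPT approximation whose output width is bounded in terms of $k,c,d$. The bounds of [11] do not give one: the lines of a projective plane, together with one hyperedge containing all points, form a $(3,1)$-hypergraph of width $1$ with unbounded $\mu$ and $\eta$.
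3. The incidence degeneracy $\mu$, since $\ell\le2\mu+1$. We improve the ratio $O(\mu\log k)$ of [11] to $3+\varepsilon$, at the price of FPT instead of polynomial time.
4. The rank alone, or the maximum degree alone.

The parameter $\ell$ is strictly more general than all of these. A sunflower with a large kernel and many one-vertex petals has $\ell=2$, while $c+d$ is unbounded.

### 1.1 Techniques

We use the standard scheme for approximating width parameters [17], in the version of Adler, Gottlob and Grohe [1]. Like Lanzinger and Razgon [12], we combine it with iterative compression, so a decomposition of slightly larger width is always available. The difficulty is to find a balanced separator covered by $k$ hyperedges. This task mixes a cut problem with a domination problem, and the earlier algorithms [11, 12] solve it only approximately. We solve it exactly.

Our approach comes from the work of Schirrmacher, Siebertz and Vigny [18] on Dominated Cluster Deletion, which mixes the same two kinds of problems. They run a dynamic program along a tree decomposition with bags of unbounded size. Processed subtrees are replaced by small gadgets, the separating part of a solution is confined to a small *skeleton*, and the semi-ladder index controls the remaining domination problem. We keep this division of labor, with two changes. Our bags are covered by few hyperedges, where theirs are unbreakable. Our skeleton is a part of the instance that serves for all solutions at once, where theirs is a part of one solution.

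The starting point is that a hyperedge remains a clique after any vertices have been deleted. Hence it suffices to record which of the few hyperedges covering a bag are connected through the subtree below it. A skeleton is a vertex set that preserves this information under the deletion of any $k$ hyperedges.

Our main combinatorial result is that a minimal skeleton meets every hyperedge in a bounded number of vertices. It rests on a version of Marx's anti-isolation lemma (see [15]) in which separators have unbounded size but are covered by few hyperedges. This is where we use the semi-ladder index. It follows that minimal skeletons have bounded *treewidth*. We can therefore merge two of them, prune the union with Courcelle's theorem, and continue up to the root.

**Organization.** Section 2 fixes notation. Section 3 introduces skeletons and bounds their intersections with hyperedges. Section 4 computes them along a tree decomposition. Section 5 proves Theorems 1 and 2, and Section 6 discusses the choice of parameters.

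## 2 Preliminaries

**Hypergraphs.** A hypergraph $H=(V,E)$ has non-empty hyperedges, and every vertex lies in some hyperedge. We write $n=|V|$ and $\|H\|=|V|+|E|$. In the *primal graph* $G$, two distinct vertices are adjacent if some hyperedge contains both. Paths, components and neighborhoods always refer to $G$, and a single vertex counts as a path. For $C\subseteq V$, the set $N(C)$ consists of the vertices outside $C$ with a neighbor in $C$, and $N[C]=C\cup N(C)$.

A *subedge* is a subset of a hyperedge. Every subedge is a clique of $G$. For $U\subseteq V$, the hypergraph $H[U]$ has vertex set $U$, and its hyperedges are the non-empty sets $e\cap U$. Its primal graph is $G[U]$.

**Semi-ladders.** A *semi-ladder* of order $t$ consists of vertices $v_1,\dots,v_t$ and hyperedges $e_1,\dots,e_t$ such that $v_j\in e_i$ for all $i>j$, and $v_i\notin e_i$ for all $i$. The *semi-ladder index* $\ell$ of $H$ is the largest order of a semi-ladder. It does not increase when we pass to $H[U]$.

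The vertices of a semi-ladder are pairwise distinct, and so are its hyperedges. In a semi-ladder of order $c+d+1$, the last $c$ hyperedges contain the first $d+1$ vertices. Hence $(c,d)$-hypergraphs have $\ell\le c+d$. This gives all bounds stated in the introduction, because rank $r$, degree $\Delta$ and incidence degeneracy $\mu$ imply that $H$ is a $(1,r)$-, a $(\Delta+1,0)$- and a $(\mu+1,\mu)$-hypergraph, respectively.

**Guards.** A *guard* $\lambda$ is a multiset of hyperedges. Members are always counted with multiplicity, and $+$ denotes the union of multisets. For an integer $\tau\ge1$, let $B_\tau(\lambda)$ be the set of vertices that lie in at least $\tau$ members of $\lambda$. Theorem 1 needs only $\tau=1$, where $B_1(\lambda)=\bigcup\lambda$.

**Tree decompositions.** A *tree decomposition* of $H$ is a rooted tree $T$ with a set $\mathsf{bag}(x)\subseteq V$ for each node $x$. Every hyperedge must be contained in a bag, and the nodes whose bags contain a given vertex must form a subtree. Since every clique of a graph lies in a bag of each of its tree decompositions, the tree decompositions of $H$ and of $G$ are the same. We write $\mathsf{cone}(x)$ for the union of the bags of $x$ and its descendants.

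Let $w_\tau(H)$ be the least $s$ such that $H$ has a tree decomposition in which every bag is contained in $B_\tau(\lambda)$ for some guard $\lambda$ of size at most $s$. Then $\mathrm{ghw}(H)=w_1(H)$. Intersecting bags and guard members with $U$ shows that $w_\tau(H[U])\le w_\tau(H)$.

A *$K$-covered decomposition* is a tree decomposition together with guards $\lambda(x)$ of size at most $K$ such that $\mathsf{bag}(x)\subseteq B_1(\lambda(x))$ for all $x$. It is a *hypertree decomposition* of width at most $K$ if moreover $\mathsf{bag}(x)=B_1(\lambda(x))\cap\mathsf{cone}(x)$ for all $x$.

A *fractional cover* of a vertex set assigns non-negative weights to the hyperedges so that each vertex of the set lies in hyperedges of total weight at least $1$. The *fractional width* of a tree decomposition is the least $k$ such that every bag has a fractional cover of total weight at most $k$. Its minimum over all tree decompositions is $\mathrm{fhw}(H)$.

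**Tools.** We use two classical results.

**Theorem 3** (Courcelle [2]). *Given a vertex-colored graph, a tree decomposition of it with bags of size at most $w$, and an MSO formula $\varphi$ with free vertex variables, one can find a satisfying assignment, or decide that none exists, in time $f(w,|\varphi|)$ times a polynomial in the input size. The function $f$ is computable.*

The search version follows from the decision version by fixing the variables one at a time with new colors.

**Theorem 4** (Vapnik and Chervonenkis [19]). *There is a computable function $s_0(d,\delta)$ with the following property. Let $\mathcal R$ be a family of subsets of a finite set, of VC-dimension at most $d$. Let $p$ be a probability distribution on that set, let $\delta>0$, and let $s\ge s_0(d,\delta)$ be an integer. Then some multiset of $s$ elements has at least $s(p(R)-\delta)$ members in $R$, for every $R\in\mathcal R$.*

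## 3 Skeletons and the semi-ladder index

In this section and the next, $H$ is a hypergraph of semi-ladder index $\ell$, and $s,\tau\ge1$ are integers. A set $S\subseteq V$ is *guarded* if $S=B_\tau(\lambda)$ for a guard $\lambda$ of size at most $s$.

**Definition 5.** Let $\mathcal A$ be a family of subedges. For $U,S\subseteq V$, the *pattern* $\mathsf{pat}_{\mathcal A}(U,S)$ is the set of all pairs $(A,A')\in\mathcal A^2$ such that $G[U\setminus S]$ contains a path from $A$ to $A'$.

- We write $U\preceq_{\mathcal A}U'$ if $\mathsf{pat}_{\mathcal A}(U,S)\subseteq\mathsf{pat}_{\mathcal A}(U',S)$ for every guarded set $S$.
- A set $U'$ is an *$\mathcal A$-skeleton* of $U$ if $U'\subseteq U$ and $U\preceq_{\mathcal A}U'$.
- The set $U$ is *$\mathcal A$-irreducible* if there is no $v\in U$ such that $U\setminus\{v\}$ is an $\mathcal A$-skeleton of $U$.
- The set $U$ is *$t$-thin* if $|U\cap e|\le t$ for every hyperedge $e$.

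The relation $\preceq_{\mathcal A}$ is transitive, and $U\subseteq U'$ implies $U\preceq_{\mathcal A}U'$. In particular, a skeleton of $U$ has the same pattern as $U$ for every guarded set.

Let $\gamma=4^{s+1}$ and $q=\gamma^{\gamma(\ell+3)}$. By Ramsey's theorem, every coloring of the pairs of a $q$-element set with $\gamma$ colors has a monochromatic subset of size $\ell+3$.

The following anti-isolation lemma is the heart of the paper. It says that only few vertices of a set can each be singled out by a guarded set.

**Lemma 6.** *Let $A,U\subseteq V$ and $Z\subseteq U$. Suppose that for every $v\in Z$ there is a guarded set $S_v$ such that*

1. *$G[U\setminus S_v]$ contains a path from $A$ to $v$, and*
2. *$G[U\setminus(S_v\cup\{v\})]$ contains no path from $A$ to $Z$.*

*Then $|Z|<q$.*

*Proof.* For $v\in Z$, let $Q_v$ be a path as in item 1. Let $R_v$ be the set of vertices reachable from $A$ in $G[U\setminus(S_v\cup\{v\})]$. All vertices of $Q_v$ other than $v$ lie in $R_v$, and $R_v\cap Z=\emptyset$ by item 2. So $v$ is the only vertex of $Z$ on $Q_v$.

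Let $u,v\in Z$ be distinct. The path $Q_v$ avoids $u$ and ends in $Z$, so by item 2 it meets $S_u$. Let $z(u,v)$ be the last vertex of $Q_v$ that belongs to $S_u$. We claim:

$(\ast)$ If a vertex $y$ of $Q_v$ lies in $R_u$ or has a neighbor in $R_u$, then $y$ does not come after $z(u,v)$ on $Q_v$.

Otherwise the part of $Q_v$ from $y$ to $v$ would avoid $S_u\cup\{u\}$. This would give $v\in R_u$, contradicting $R_u\cap Z=\emptyset$.

List the members of a guard defining $S_u$ as $e_{u,1},e_{u,2},\dots$. The *type* of the ordered pair $(u,v)$ consists of the set $\{a: z(u,v)\in e_{u,a}\}\subseteq\{1,\dots,s\}$ and one bit that records whether $z(u,v)=v$. Order $Z$ linearly, and color each pair $u<v$ by the types of $(u,v)$ and $(v,u)$. This uses at most $\gamma$ colors.

Suppose that $|Z|\ge q$. Then there is a monochromatic set $v_0<v_1<\dots<v_{\ell+2}$. From now on we abbreviate $v_i$ by $i$ in subscripts and in $z(\cdot,\cdot)$. Let $I^+$ be the index set in the type of the pairs $(v_i,v_j)$ with $i<j$, and let $I^-$ be the one for $i>j$. Both have size at least $\tau$, because $z(i,j)\in S_i$. Define
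$$F_i^+=\bigcap_{a\in I^+}e_{i,a}\quad(i<\ell+2),\qquad F_i^-=\bigcap_{a\in I^-}e_{i,a}\quad(i>0).$$
These sets are subedges contained in $S_i$. Moreover, $z(i,j)\in F_i^+$ for $i<j$, and $z(i,j)\in F_i^-$ for $i>j$.

It suffices to find vertices $y_1,\dots,y_{\ell+1}$ with $y_j\notin S_j$ for all $j$ such that one of the following holds, where $i$ and $j$ range over $\{1,\dots,\ell+1\}$:

- (a) $y_j\in F_i^-$ whenever $i>j$;
- (b) $y_j\in F_i^+$ whenever $i<j$.

Indeed, in case (a) we have $y_j\notin F_j^-$. As $F_j^-$ is an intersection of hyperedges, some hyperedge $e_j\supseteq F_j^-$ misses $y_j$. The vertices $y_j$ and hyperedges $e_j$ then form a semi-ladder of order $\ell+1$, a contradiction. In case (b) the same argument with $F_j^+$ gives a semi-ladder in the reverse order.

If $z(i,j)=v_j$ for all $i>j$, then $y_j=v_j$ satisfies (a). If $z(i,j)=v_j$ for all $i<j$, then $y_j=v_j$ satisfies (b). In both cases $v_j\notin S_j$ by item 1.

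Since the set is monochromatic, the only remaining case is that $z(i,j)\ne v_j$, and hence $z(i,j)\in R_j$, for all $i\neq j$. Let $i<j<h$. We compare the two vertices $z(i,j)$ and $z(h,j)$ of $Q_j$.

- The clique $F_i^+$ contains $z(i,j)$ and the vertex $z(i,h)\in R_h$. By $(\ast)$, the vertex $z(i,j)$ does not come after $z(h,j)$.
- The clique $F_h^-$ contains $z(h,j)$ and the vertex $z(h,i)\in R_i$. By $(\ast)$, the vertex $z(h,j)$ does not come after $z(i,j)$.

Hence $z(i,j)=z(h,j)$. Put $y_j=z(\ell+2,j)$. This vertex lies on $Q_j$, so $y_j\notin S_j$. For every $i<j$ we have $y_j=z(i,j)\in F_i^+$. Thus (b) holds, which is the final contradiction. ∎

**Lemma 7.** *Every $\mathcal A$-irreducible set $U$ is $(|\mathcal A|\cdot q)$-thin.*

*Proof.* Fix a hyperedge $e$ and let $v\in U\cap e$. By irreducibility, there are a guarded set $S_v$ and a pair $(A,A')$ that belongs to $\mathsf{pat}_{\mathcal A}(U,S_v)$ but not to $\mathsf{pat}_{\mathcal A}(U\setminus\{v\},S_v)$. So $G[U\setminus S_v]$ has a path from $A$ to $A'$, and this path passes through $v$. In particular, both $A$ and $A'$ are joined to $v$ in $G[U\setminus S_v]$.

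In $G[U\setminus(S_v\cup\{v\})]$, the remaining vertices of $e$ form a clique, and there is no path from $A$ to $A'$. Hence from one of the two sets, call it $A_v$, no vertex of $e$ is reachable in this graph.

For each $A\in\mathcal A$, the set $Z=\{v\in U\cap e: A_v=A\}$ satisfies the assumptions of Lemma 6. These sets partition $U\cap e$, and each has fewer than $q$ elements. ∎

## 4 Algorithm through a tree decomposition

The aim of this section is the following exact algorithm for separators.

**Theorem 8.** *Given $H$, integers $s$ and $\tau$, a $K$-covered decomposition of $H$, and a family $\mathcal X$ of at most $K$ subedges, one can list all patterns $\mathsf{pat}_{\mathcal X}(V,S)$ with $S$ guarded. For each pattern, the algorithm returns a guard of size at most $s$ that realizes it. The running time is $f(s,\tau,K,\ell)$ times a polynomial in the input size, for a computable function $f$.*

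### 4.1 FPT evaluation on thin sets

**Lemma 9.** *Suppose we are given a $K$-covered decomposition of $H$, a family $\mathcal A$ of subedges, and a $t$-thin set $U$. In time $f(s,\tau,K,t,|\mathcal A|)$ times a polynomial in the input size, we can*

1. *compute an $\mathcal A$-irreducible $\mathcal A$-skeleton of $U$, and*
2. *list all patterns $\mathsf{pat}_{\mathcal A}(U,S)$ with $S$ guarded, each with a guard realizing it.*

*Proof.* Let $J$ be the bipartite graph on $U\cup E$ in which $v$ is adjacent to $e$ if $v\in e$. We mark $U$ and each set $A\cap U$, for $A\in\mathcal A$, with its own color.

Intersect every bag of the given decomposition with $U$. Each bag is covered by $K$ hyperedges, so at most $Kt$ vertices remain. For each $e\in E$, attach a leaf with bag $(e\cap U)\cup\{e\}$ to a node whose original bag contains $e$. The result is a tree decomposition of $J$ with bags of size at most $Kt+1$.

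Adjacency in $G[U]$ is first-order definable in $J$. For $j\le s$ and variables $e_1,\dots,e_j$, so is membership of a vertex of $U$ in $B_\tau(e_1,\dots,e_j)$. Hence, for each $P\subseteq\mathcal A^2$, an MSO formula with free variables $e_1,\dots,e_j$ expresses that this guard realizes the pattern $P$ on $U$. Its length depends only on $s$, $\tau$ and $|\mathcal A|$. Theorem 3 now gives item 2.

After marking a vertex $v\in U$ with a new color, we can likewise express that $U$ and $U\setminus\{v\}$ have the same pattern for every guard of size at most $s$. As long as such a vertex exists, we delete it from $U$. This gives item 1. ∎

We write $\mathrm{Reduce}_{\mathcal A}(U)$ for the set computed in item 1. The algorithm does not need to know $t$.

### 4.2 Combining skeletons

We prepare the decomposition given in Theorem 8 as follows. Add $\bigcup\mathcal X$ to every bag. For each member of $\mathcal X$, add one hyperedge containing it to every guard. The result is a $2K$-covered decomposition. For each node $x$, define
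$$\mathcal C(x)=\{e\cap\mathsf{bag}(x): e\in\lambda(x)\}.$$
These are subedges whose union is $\mathsf{bag}(x)$. If $x$ is the root, let $\mathcal A(x)=\mathcal C(x)\cup\mathcal X$. If $x$ has parent $x'$, let
$$\mathcal A(x)=\mathcal C(x)\cup\{C\cap\mathsf{bag}(x): C\in\mathcal C(x')\}.$$
In both cases $\mathcal A(x)$ consists of at most $4K$ subedges, all contained in $\mathsf{bag}(x)$.

The next lemma shows that skeletons can be assembled from pieces. The pieces need not share any vertices, because we can pass from one to another inside the cliques of $\mathcal C(x)$.

**Lemma 10.** *Let $x$ be a node, and let $U\subseteq\mathsf{cone}(x)$ satisfy*

1. *$W\preceq_{\mathcal A(x)}U$ for every $W\subseteq\mathsf{bag}(x)$ with $|W|\le2$, and*
2. *$\mathsf{cone}(y)\preceq_{\mathcal C(x)}U$ for every child $y$ of $x$.*

*Then $U$ is an $\mathcal A(x)$-skeleton of $\mathsf{cone}(x)$.*

*Proof.* Let $S$ be guarded, let $A,A'\in\mathcal A(x)$, and let $P$ be a path from $A$ to $A'$ in $G[\mathsf{cone}(x)\setminus S]$. Let $p_0,\dots,p_h$ be the vertices of $P$ that lie in $\mathsf{bag}(x)$, in their order along $P$. Since $A,A'\subseteq\mathsf{bag}(x)$, the vertices $p_0$ and $p_h$ are the ends of $P$. For each $i$, choose $C_i\in\mathcal C(x)$ with $p_i\in C_i$.

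We claim that any two consecutive sets in the sequence $A,C_0,C_1,\dots,C_h,A'$ are joined by a path in $G[U\setminus S]$. For the first and the last pair, apply item 1 to $W=\{p_0\}$ and to $W=\{p_h\}$. For the pair $C_{i-1},C_i$, consider the part of $P$ from $p_{i-1}$ to $p_i$. If it is a single edge, apply item 1 to $W=\{p_{i-1},p_i\}$. Otherwise its interior is a connected subset of $\mathsf{cone}(x)\setminus\mathsf{bag}(x)$. Then this whole part of $P$ lies in $\mathsf{cone}(y)$ for a single child $y$, and item 2 applies.

The last vertex of each of these paths and the first vertex of the next lie in a common clique $C_i$, so they are equal or adjacent. The paths therefore combine to a walk from $A$ to $A'$ in $G[U\setminus S]$. ∎

*Proof of Theorem 8.* Let $r=4Kq$. Working from the leaves upward, we compute for each node $x$ an $r$-thin $\mathcal A(x)$-skeleton $U_x$ of $\mathsf{cone}(x)$.

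Let $W_1,\dots,W_p$ be a list consisting of all subsets of $\mathsf{bag}(x)$ of size at most $2$ and of the sets $U_y$ for the children $y$ of $x$. All these sets are $r$-thin and contained in $\mathsf{cone}(x)$. Define
$$U^0=\emptyset,\qquad U^i=\mathrm{Reduce}_{\mathcal A(x)}(U^{i-1}\cup W_i),\qquad U_x=U^p.$$
By Lemma 7, every $U^i$ is $r$-thin. Hence Reduce is only applied to $2r$-thin sets, and Lemma 9 bounds the time of each call. The total number of calls is polynomial.

We have $U^{i-1}\cup W_i\preceq_{\mathcal A(x)}U^i$ for each $i$. By transitivity, $W_i\preceq_{\mathcal A(x)}U_x$ for all $i$. This gives item 1 of Lemma 10.

For item 2, let $y$ be a child of $x$. Each $C\in\mathcal C(x)$ is contained in $\mathsf{bag}(x)$, so
$$C\cap\mathsf{cone}(y)=C\cap\mathsf{bag}(y)\in\mathcal A(y).$$
As $U_y$ is an $\mathcal A(y)$-skeleton of $\mathsf{cone}(y)$, it follows that $\mathsf{cone}(y)\preceq_{\mathcal C(x)}U_y$. We also have $U_y\preceq_{\mathcal C(x)}U_x$, because $U_y$ occurs in the list and $\mathcal C(x)\subseteq\mathcal A(x)$. So Lemma 10 applies, and $U_x$ is an $\mathcal A(x)$-skeleton of $\mathsf{cone}(x)$.

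At the root we have $\mathsf{cone}(x)=V$ and $\mathcal X\subseteq\mathcal A(x)$. Hence $\mathsf{pat}_{\mathcal X}(V,S)=\mathsf{pat}_{\mathcal X}(U_x,S)$ for every guarded set $S$. Item 2 of Lemma 9 lists these patterns together with guards. ∎

## 5 From separators to decompositions

We prove the following common generalization of Theorems 1 and 2.

**Theorem 11.** *Given $H$ and integers $s,\tau\ge1$, one can either correctly conclude that $w_\tau(H)>s$, or compute a tree decomposition with guards $\lambda(x)$ of size at most $3s+1$ such that $\mathsf{bag}(x)=B_\tau(\lambda(x))\cap\mathsf{cone}(x)$ for all nodes $x$. The running time is $f(s,\tau,\ell)\cdot\|H\|^{O(1)}$ for a computable function $f$.*

### 5.1 Hypertree width

Let $X$ be a multiset of hyperedges. A set $S\subseteq V$ is *$X$-balanced* if every component of $G-S$ meets at most $|X|/2$ members of $X$. As before, guarded sets are defined with respect to $s$ and $\tau$.

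**Lemma 12.** *If $w_\tau(H)\le s$, then for every multiset $X$ of hyperedges there is a guarded $X$-balanced set.*

*Proof.* Take a tree decomposition witnessing $w_\tau(H)\le s$, and assign each member of $X$ to a node whose bag contains it. There is a node $x$ such that each component of $T-x$ receives at most $|X|/2$ members. Let $S\supseteq\mathsf{bag}(x)$ be guarded, and let $D$ be a component of $G-S$. All nodes whose bags meet $D$ lie in a single component of $T-x$. Every member of $X$ that meets $D$ is assigned to one of these nodes. ∎

**Lemma 13.** *Given a $(3s+2)$-covered decomposition of $H$ and a multiset $X$ of at most $2s+1$ hyperedges, one can find a guard $Y$ of size at most $s$ such that $B_\tau(Y)$ is $X$-balanced, or decide that none exists. The running time is $f(s,\tau,\ell)$ times a polynomial in the input size.*

*Proof.* Let $\mathcal X$ be the set of members of $X$, and let $S\subseteq V$. For $e\in\mathcal X$, the set $e\setminus S$ is a clique, so $e$ meets at most one component of $G-S$. Hence $S$ is $X$-balanced if and only if, for each $e\in\mathcal X$, at most $|X|/2$ members $e'$ of $X$ satisfy $(e,e')\in\mathsf{pat}_{\mathcal X}(V,S)$. We test this condition on each pattern listed by Theorem 8. ∎

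The next step adapts the strategy of Adler, Gottlob and Grohe [1] to arbitrary $\tau$.

**Proposition 14.** *Theorem 11 holds when a $(3s+2)$-covered decomposition of $H$ is part of the input.*

*Proof.* We define a recursive procedure $\mathrm{Build}(C,X)$. Its input is a non-empty connected set $C\subseteq V$ and a guard $X$ such that
$$|X|\le2s\qquad\text{and}\qquad N(C)\subseteq B_\tau(X).\tag{1}$$

1. Choose a hyperedge $e$ that meets $C$, and let $X^+=X+\{e\}$.
2. Use Lemma 13 to find a guard $Y$ of size at most $s$ such that $B_\tau(Y)$ is $X^+$-balanced in $G$. If there is none, stop and report $w_\tau(H)>s$. This is correct by Lemma 12.
3. Create a node $x$ with $\lambda(x)=X^++Y$ and $\mathsf{bag}(x)=B_\tau(\lambda(x))\cap N[C]$.
4. For each component $C'$ of $G[C\setminus\mathsf{bag}(x)]$, let $D$ be the component of $G-B_\tau(Y)$ that contains $C'$. Let $X'$ consist of $Y$ and the members of $X^+$ that meet $D$. Call $\mathrm{Build}(C',X')$ and make the root of its output a child of $x$.

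The component $D$ exists because $C'$ is connected and avoids $B_\tau(\lambda(x))\supseteq B_\tau(Y)$. Clearly $|\lambda(x)|\le3s+1$.

**The invariant.** By balance, $|X'|\le s+\lfloor(2s+1)/2\rfloor=2s$. By (1) we have $N(C)\subseteq\mathsf{bag}(x)$, and therefore $N(C')\subseteq\mathsf{bag}(x)$. Let $w\in N(C')$. If $w\in B_\tau(Y)$, then $w\in B_\tau(X')$. Otherwise $w\in D$, so every member of $X^+$ that contains $w$ is kept in $X'$. Then $w$ lies in as many members of $X'$ as of $\lambda(x)$, hence in at least $\tau$. So $(C',X')$ satisfies (1).

**Number of calls.** If $C'=C$, then $e$ and all members of $X$ that meet $C$ are kept in $X'$. So the number of members meeting $C$ increases. This number is at most $2s$, and hence at most $2s+1$ nested calls share the same set $C$. Calls that are not nested have disjoint sets. The sets $C$ thus form a laminar family, which has fewer than $2n$ members. In total there are at most $2n(2s+1)$ calls.

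**Correctness.** We show by induction that $\mathrm{Build}(C,X)$ returns a tree decomposition of $G[N[C]]$ whose root bag contains $N(C)$. The set $N[C]$ is partitioned into $\mathsf{bag}(x)$ and the sets $C'$. Every edge of $G[N[C]]$ lies in $\mathsf{bag}(x)$ or in some $N[C']$. A vertex of $C'$ occurs only in the subtree built for $C'$. A vertex of $\mathsf{bag}(x)$ that occurs in this subtree belongs to $N(C')$, so it lies in the root bag of that subtree. This completes the induction. In particular $\mathsf{cone}(x)=N[C]$, which gives $\mathsf{bag}(x)=B_\tau(\lambda(x))\cap\mathsf{cone}(x)$.

Finally, call $\mathrm{Build}(C,\emptyset)$ for each component $C$ of $G$. Attach the outputs to a new root with an empty bag and an empty guard. ∎

*Proof of Theorem 11.* Let $V=\{v_1,\dots,v_n\}$ and $H_i=H[\{v_1,\dots,v_i\}]$. Each $H_i$ has semi-ladder index at most $\ell$. We process $H_1,\dots,H_n$ in turn, starting from the decomposition of $H_0$ with one empty bag.

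Suppose we have the required decomposition of $H_{i-1}$. Add $v_i$ to every bag. Replace each guard member by a hyperedge of $H_i$ that contains it, and add to each guard a hyperedge containing $v_i$. This is a $(3s+2)$-covered decomposition of $H_i$, with $O(sn)$ nodes. Proposition 14 either returns the required decomposition of $H_i$ or shows that $w_\tau(H)\ge w_\tau(H_i)>s$. ∎

Theorem 1 is the case $\tau=1$ and $s=k$.

### 5.2 Fractional hypertree width

It remains to replace fractional covers by guards of bounded size. We do this by sampling. The VC-dimension was used by Gottlob et al. [6] in a similar way to compare fractional and integral covers.

*Proof of Theorem 2.* For $v\in V$, let $E_v$ be the set of hyperedges containing $v$. Suppose that the family $\{E_v:v\in V\}$ shatters $e_1,\dots,e_t$. Then for each $j$ some vertex $v_j$ lies in exactly those $e_i$ with $i>j$, which is a semi-ladder of order $t$. So this family has VC-dimension at most $\ell$. Define
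$$\delta=\frac{\varepsilon}{10\lceil k\rceil},\qquad s=\max\{s_0(\ell,\delta),\lceil10/\varepsilon\rceil\},\qquad \tau=\lceil s(1/k-\delta)\rceil.$$
Then $1\le\tau\le s$ and $\tau\ge s(1-\varepsilon/10)/k$. We run the algorithm of Theorem 11 with these values.

Suppose that $\mathrm{fhw}(H)\le k$, and consider a non-empty bag of a decomposition witnessing this. Normalizing its fractional cover gives a distribution $p$ on $E$ with $p(E_v)\ge1/k$ for every vertex $v$ of the bag. By Theorem 4, some guard of size $s$ contains each such $v$ in at least $s(1/k-\delta)$ members, hence in at least $\tau$ members. Thus $w_\tau(H)\le s$. So if the algorithm reports $w_\tau(H)>s$, we may conclude that $\mathrm{fhw}(H)>k$.

Otherwise we obtain a decomposition with guards of size at most $3s+1$. Giving weight $1/\tau$ to each member of $\lambda(x)$ yields a fractional cover of $\mathsf{bag}(x)$. Its total weight is at most
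$$\frac{3s+1}{\tau}\le\frac{3+\varepsilon/10}{1-\varepsilon/10}\cdot k\le(3+\varepsilon)k.\qquad∎$$

## 6 Hardness Results

Neither parameter can be dropped from Theorem 1. The first two observations below are known, and we recall the short arguments. The third marks the limit of our method.

**No FPT approximation for parameter $k$** [5, 10]. Take a Set Cover instance on a universe $V$ with optimum $\mathrm{opt}$, and add all pairs of elements as hyperedges. Now $V$ is a clique, so it is contained in a bag of every tree decomposition. Each added pair is covered by two original sets. Hence $\mathrm{opt}/2\le\mathrm{ghw}\le\mathrm{opt}$. Unless $\mathsf{FPT}=\mathsf{W}[1]$, no FPT algorithm distinguishes $\mathrm{opt}\le k$ from $\mathrm{opt}>g(k)$, for any computable $g$ [10]. The same therefore holds for $\mathrm{ghw}$.

**No constant factor for parameter $\ell$.** A graph without isolated vertices, viewed as a hypergraph, has $\ell\le3$. Its treewidth $\mathrm{tw}$ satisfies
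$$(\mathrm{tw}+1)/2\le\mathrm{fhw}\le\mathrm{ghw}\le\mathrm{tw}+1.$$
A constant-factor approximation of either width in time $f(\ell)\cdot\|H\|^{O(1)}$ would approximate treewidth within a constant factor in polynomial time. This is $\mathsf{NP}$-hard under the Small Set Expansion Conjecture [20].

**No thin skeletons for bounded VC-dimension.** Let $V=\{1,\dots,n\}$, and let the hyperedges be all non-empty prefixes and suffixes of $V$. This hypergraph has width $1$ and VC-dimension at most $2$. Take $s=2$, $\tau=1$ and $\mathcal A=\{V\}$. Every set $V\setminus\{v\}$ is guarded, so the only $\mathcal A$-skeleton of $V$ is $V$ itself, which is a hyperedge. Hence Lemma 7 fails if the semi-ladder index is replaced by the VC-dimension.

## 7 Conclusion

We have shown that hypertree width, generalized hypertree width and fractional hypertree width admit constant-factor approximations in FPT time when parameterized by the width and the semi-ladder index. This answers the question of Lanzinger and Razgon [12] with the bound $3k+1$, and extends the answer to all $(c,d)$-hypergraphs and beyond.

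Our function $f$ is very large, because of Ramsey's theorem and Courcelle's theorem. It would be interesting to obtain a single-exponential dependence on the parameters, or a ratio below $3$. We also do not know whether Theorem 8 holds when no decomposition is given and the width of $H$ is unbounded.
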